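\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsthm}
\usepackage[tbtags]{amsmath}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\prymbar}{\overline{\mathit{Pr}}_g}
\newcommand{\rg}{\overline{R}_g}
\newcommand{\pdgbar}{\overline{P}_{d,g}}
\newcommand{\w}{\widetilde}

\title{Prym curves and odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
Ballico, Casagrande and Fontanari proved that the moduli space of non-trivial
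Prym curves is isomorphic to Beauville's space of admissible double covers,
and that the moduli space of Prym curves injects into Caporaso's compactified
Picard variety. We give short proofs of both theorems, including the existence
of the moduli space of Prym curves, by studying the sheaf of odd functions on a
double cover.

\vspace{0.5cm}
\noindent
\textsc{Mathematics Subject Classification (2020)}: 14H10, 14H30, 14H40.
\end{small}

\subsection*{Introduction}

The odd functions on an \'etale double cover of a smooth curve $Z$ form a line
bundle on $Z$ with trivial square, and this bundle determines the cover. When
$Z$ acquires nodes, one can follow either the cover or the bundle.

The first choice leads to Beauville's space $\rg$ of admissible double covers
(\cite{Bea}, Section~6). The second leads to the space $\prymbar$ of Prym
curves, introduced by Ballico, Casagrande and Fontanari in \cite{BCF}. They
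show that the non-trivial component of $\prymbar$ is isomorphic to $\rg$
(Proposition~5 there), and that $\prymbar$ has a natural injective morphism to
the compactified Picard variety of \cite{Cap} (Theorem~6 there).

In \cite{BCF} the space $\prymbar$ is built by gluing quotients of universal
deformations, following Cornalba \cite{Cor}, and is then compared with $\rg$
chart by chart. Once $\prymbar$ has been constructed, the comparison can also
be made by recognizing both spaces as normalizations of $\mgbar$ (see
\cite{FL}, \S~1). Another route passes through torsion-free roots and twisted
curves (\cite{Jar,CCC,AJ,ACV}). Here we need no prior construction of
$\prymbar$, no deformation theory of roots and no twisted curves.

In Section~\ref{covers} we write down inverse constructions over an arbitrary
base. A Prym curve $(X,\eta,\beta)$ with stable model $\rho\colon X\to Z$ gives
the cover $\Spec\rho_*(\OO_X\oplus\eta)$. A cover with sheaf of odd functions
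$F$ gives the Prym curve $(\PP(F),\OO(1),\beta)$, where $\beta$ exists because
multiplication is associative. The only local computation takes place on $\C^2$
with the involution $-1$. The existence of $\prymbar$ and its comparison with
$\rg$ follow together.

In Section~\ref{picard} we use the fact that multiplication maps every subsheaf
of $F$ injectively to its dual. This shows that $F$ is polystable and
determines the cover, which gives the injection. It replaces the count of
exceptional components that \cite{BCF} adapts from \cite{Fon}. We do not
revisit the combinatorial results of \cite{BCF}, Section~3.

The use of $\rho_*$ and $\PP(F)$ to pass between line bundles and torsion-free
sheaves is well known: see \cite{Jar}, \cite{Pan}, \cite{CCC}, \S~4.2,
\cite{EP} and \cite{Ser}. These are the works closest to Section~\ref{covers}.
In our situation the involution supplies coordinates, so that the
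classification of families of torsion-free sheaves at a node is not needed. The
duality argument of Section~\ref{picard} is borrowed from the theory of
orthogonal bundles on smooth curves (compare \cite{Ram}).

All schemes are of finite type over $\C$, families of curves are flat and
projective, and $\PP(F)=\operatorname{Proj}\operatorname{Sym}F$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prym curves versus double covers}\label{covers}

{\bf \ref{covers}.1. The two moduli problems.}
Fix $g\geq2$. A \emph{quasistable} curve is obtained from a stable one by
replacing some of its nodes by smooth rational curves, called
\emph{exceptional} components.

\begin{Definition}
A \emph{Prym curve} $(X,\eta,\beta)$ consists of a quasistable curve $X$ of
genus $g$, a line bundle $\eta$ of degree $0$ having degree $1$ on each
exceptional component, and a map $\beta\colon\eta^{\otimes2}\to\OO_X$ which is
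generically non-zero on each of the other components. It is \emph{trivial} if
$\eta\simeq\OO_X$.

An \emph{admissible cover} $(C,i)$ consists of a nodal curve $C$, possibly
disconnected, and an involution $i$ such that every fixed point is a node whose
two branches are preserved, and $Z=C/i$ is a stable curve of genus $g$.
\end{Definition}

A \emph{family} of either kind over $S$ consists of the same data on a family
of curves over $S$, the conditions being imposed on the fibers. Isomorphisms
are required to respect all the data.\footnote{In \cite{BCF} the isomorphism of
line bundles, or of covering curves, must exist but is not recorded. The
isomorphism classes are the same.}

The quotient map $\pi\colon C\to Z$ of an admissible cover satisfies
$\pi^*\omega_Z=\omega_C$, so that $\chi(\OO_C)=2-2g$. The connected admissible
covers are thus stable curves of genus $2g-1$. They are the pairs considered by
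Beauville, and $\rg$ is their coarse moduli space, a projective variety over
$\mgbar$ (\cite{Bea}, Section~6; \cite{DS}, Theorem~1.1; \cite{ACV}).

We shall use three general facts.
\begin{enumerate}[(a)]
\item A family $X\to S$ of quasistable curves has a \emph{stable model}, that
is, an $S$-morphism $\rho\colon X\to Z$ to a family of stable curves which
contracts the exceptional components of each fiber. It is unique up to unique
isomorphism, and $\rho_*\OO_X=\OO_Z$, $\rho^*\omega_{Z/S}=\omega_{X/S}$
(\cite{ACG}, Chapter~X, \S~6; \cite{Sta}, Tag~0E8A).
\item If a line bundle $N$ on $X$ has degree $0$ or $1$ on every exceptional
component, then $\rho_*N$ is $S$-flat and commutes with base change, and
$\rho^*\rho_*N\to N$ is onto. This is cohomology and base change for $\rho$
(\cite{Knu}, Corollary~1.5; \cite{EP}, Theorem~3.1).
\item A map of flat $S$-schemes, or of $S$-flat coherent sheaves, is an
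isomorphism if it is so on every fiber.
\end{enumerate}

\bigskip

\noindent{\bf \ref{covers}.2. The cover attached to a Prym curve.}
Let $(X,\eta,\beta)$ be a family of Prym curves with stable model
$\rho\colon X\to Z$, and put $F=\rho_*\eta$. The map $\beta$ makes
$\OO_X\oplus\eta$ a commutative algebra with involution $(1,-1)$. We set
\[
\Phi(X,\eta,\beta)=\Spec_Z\rho_*(\OO_X\oplus\eta)=\Spec_Z(\OO_Z\oplus F).
\]
By (b), this is flat over the base and commutes with base change. To see that
it is a family of admissible covers we may therefore assume that the base is a
point.

Let $E_1,\dots,E_r$ be the exceptional components, $\w X$ the union of the
others, and $E_j\cap\w X=\{p_j,q_j\}$. Write $\nu$ and $\w\eta$ for the
restrictions of $\rho$ and $\eta$ to $\w X$. Since $\eta$ has positive degree
on $E_j$, the map $\beta$ vanishes there. Since $\deg\w\eta=-r$, it has exactly
$2r$ zeros on $\w X$, which must be simple zeros at the $p_j$ and $q_j$. Hence
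$\w C=\Spec(\OO_{\w X}\oplus\w\eta)$ is a double cover of $\w X$, simply
branched at these points and \'etale elsewhere. There is a unique section of
$\eta|_{E_j}$ with given values at $p_j$ and $q_j$, so
\begin{equation}\label{push}
\rho_*\eta=\nu_*\w\eta .
\end{equation}
Odd functions on $\w C$ vanish at the ramification points. Therefore
$\OO_Z\oplus F$ is the algebra of functions on $\w C$ that take the same value
over $p_j$ and over $q_j$, for each $j$. In other words, $\Phi(X,\eta,\beta)$
is $\w C$ with these $r$ pairs of points glued into nodes. This is an
admissible cover of $Z$, and it is the one assigned to $(X,\eta,\beta)$ in
\cite{BCF}, 1.4.

\bigskip

\noindent{\bf \ref{covers}.3. The Prym curve attached to a cover.}
Let $(C,i)$ be a family of admissible covers over $S$, with quotient
$\pi\colon C\to Z$. Splitting functions into even and odd parts gives
$\pi_*\OO_C=\OO_Z\oplus F$. Both summands are $S$-flat and commute with base
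change. Let
\[
\rho\colon X=\PP(F)\longrightarrow Z,\qquad \eta=\OO_X(1),
\]
and denote the tautological surjection $\rho^*F\to\eta$ by $a\mapsto\bar a$.

Multiplication gives a symmetric pairing $\rho^*F\otimes\rho^*F\to\OO_X$, and
by associativity $(ab)\,\bar c=(bc)\,\bar a$ for all local sections $a,b,c$ of
$\rho^*F$. Choosing $c$ so that $\bar c$ generates $\eta$, we see that
$\bar a=0$ implies $ab=0$. So there is a unique map
$\beta\colon\eta^{\otimes2}\to\OO_X$ such that
\begin{equation}\label{beta}
\beta(\bar a\otimes\bar b)=ab.
\end{equation}
We set $\Psi(C,i)=(X,\eta,\beta)$. This construction also commutes with base
change.

\begin{Lemma}\label{blowup}
The triple $\Psi(C,i)$ is a family of Prym curves with stable model $Z$, and
the natural map $F\to\rho_*\eta$ is an isomorphism.
\end{Lemma}

\begin{proof}
Away from the images of the fixed points, $\pi$ is \'etale, so $F$ is
invertible and both $\rho$ and $\beta$ are isomorphisms.

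Near a fixed point $p$ we work in the analytic topology. Choose odd coordinates
on the two branches of the fiber, and lift them to odd functions $u,v$ on $C$.
By flatness, they embed a neighborhood of $p$ as a hypersurface in
$S\times\C^2$. Its equation lifts $uv$, and by averaging we can take it to be
even. Write it as $Au^2+Buv+Dv^2=\tau$, where $\tau$ is a function on $S$, and
$A,B,D$ are even and take the values $0,1,0$ at $p$. As the discriminant is a
unit, the left side splits into two linear factors with even coefficients.
Taking these as new coordinates, we get
\[
uv=\tau,\qquad i(u,v)=(-u,-v).
\]
Thus $(C,i)$ is locally a pull-back of the family $\tau=uv\colon\C^2\to\C$, and
we can compute on this model.

With $x=u^2$ and $y=v^2$, the even polynomials form the ring
$\C[x,y,\tau]/(xy-\tau^2)$. The odd ones are generated by $u$ and $v$, with
relations
\[
xv=\tau u,\qquad yu=\tau v.
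\]
These relations suffice, because they reduce any element to a combination of
the independent monomials $\tau^kx^lu$ and $\tau^ky^lv$. On the chart of
$\PP(F)$ with coordinate $w=\bar v/\bar u$ they read $\tau=xw$ and $y=\tau w$,
so this chart is the $(x,w)$-plane. The other chart is symmetric, with
$w'=1/w$. After base change to $S$, the two charts are therefore
\[
xw=\tau,\quad\beta(\bar u\otimes\bar u)=x
\qquad\text{and}\qquad
yw'=\tau,\quad\beta(\bar v\otimes\bar v)=y.
\]

These equations show that $X$ is flat over $S$. In the fiber through $p$, the
node $\pi(p)$ is replaced by the line $x=y=0$, on which $\eta$ has degree $1$.
This line meets the branches $w=0$ and $w'=0$ transversally, and $\beta$ has a
simple zero on each branch. So a fiber with $r$ such lines has
$\deg\w\eta=-r$ and $\deg\eta=0$, and it is a Prym curve.

Finally, the fiber of the model over $\tau=0$ has $F=\C[x]u\oplus\C[y]v$. The
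section $\bar u$ generates $\w\eta$ on the branch $w=0$ and is zero on the
other branch, and symmetrically for $\bar v$. By \eqref{push}, the map
$F\to\rho_*\eta$ is an isomorphism on each fiber. By (b) and (c) it is an
isomorphism.
\end{proof}

\bigskip

\noindent{\bf \ref{covers}.4. The moduli space.}
It remains to compose the two constructions.

\begin{Theorem}\label{main}
Over any base, $\Phi$ and $\Psi$ are inverse equivalences between families of
Prym curves and families of admissible covers. Prym curves of genus $g$ have a
projective coarse moduli space $\prymbar=\prymbar^{\,-}\sqcup\prymbar^{\,+}$.
The component $\prymbar^{\,-}\simeq\mgbar$ parametrizes the trivial ones, and
$\Phi$ induces an isomorphism
\[
\prymbar^{\,+}\stackrel{\sim}{\longrightarrow}\rg
\]
over $\mgbar$.
\end{Theorem}

\begin{proof}
Lemma~\ref{blowup} and \eqref{beta} give a canonical isomorphism
$\Phi\Psi(C,i)\simeq(C,i)$.

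Conversely, start from a family $(X,\eta,\beta)$ and put $F=\rho_*\eta$. By
(b), the map $\rho^*F\to\eta$ is onto, so it defines a $Z$-morphism
$\sigma\colon X\to\PP(F)$ with $\sigma^*\OO(1)=\eta$. It respects the two maps
$\beta$, since both satisfy \eqref{beta}. By Lemma~\ref{blowup} and (c), it is
enough to check on a fiber that $\sigma$ is an isomorphism. There both curves
are obtained from $\w X$ by attaching a line transversally at each pair
$p_j,q_j$, and $\sigma$ is the identity on $\w X$. By \eqref{push}, the fiber
of $F$ at $\rho(E_j)$ is $H^0(E_j,\eta)$, so $\sigma$ maps $E_j$ isomorphically
onto the corresponding line. This proves the equivalence, which preserves the
stable curve $Z$ and commutes with base change.

A disconnected admissible cover is $Z\sqcup Z$. It corresponds to
$(Z,\OO_Z,1)$, which up to isomorphism is the only trivial Prym curve with
stable model $Z$. In a family $C\to S$ the Stein factorization $S'\to S$ is
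\'etale. So the disconnected fibers lie over an open and closed subset of $S$,
over which the family becomes $Z\sqcup Z$ after base change to $S'$. Hence the
disconnected covers have coarse moduli space $\mgbar$. The connected ones have
coarse moduli space $\rg$, and the remaining assertions follow.
\end{proof}

Coarse moduli spaces are unique, so $\prymbar$ is the variety so denoted in
\cite{BCF}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mapping $\prymbar$ to the compactified Picard variety}\label{picard}

Let $g\geq3$, $t\geq10$ and $d=2t(g-1)$. In the Hilbert scheme of curves of
degree $d$ and genus $g$ in $\PP^{d-g}$, let $H_d$ be the locus of connected
curves that are semistable for $SL(d-g+1)$. Caporaso's compactified Picard
variety is the quotient $\pi_d\colon H_d\to\pdgbar$. Let $K_d$ be the set of
Hilbert points of Prym curves $(X,\eta,\beta)$ embedded by the complete linear
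system of $\eta\otimes\omega_X^{\otimes t}$.

\begin{Theorem}\label{injection}
We have $K_d\subset H_d$, and
$(X,\eta,\beta)\mapsto(X,\eta\otimes\omega_X^{\otimes t})$ defines an injective
morphism $f_t\colon\prymbar\to\pdgbar$ with image $\pi_d(K_d)$.
\end{Theorem}

We first recall the modular description of $\pdgbar$. For a coherent sheaf $G$
on a stable curve $Z$, define $m(G)$ by
\[
\chi(G\otimes\omega_Z^{\otimes n})=\chi(G)+n\,m(G).
\]
Thus $m(G)$ is the sum of the generic ranks of $G$, weighted by the degrees of
$\omega_Z$ on the components. We call $G$ torsion-free if it has no non-zero
subsheaf with finite support. Stability of such sheaves refers to the slope
$\chi(G)/m(G)$. A \emph{polystable} sheaf is a direct sum of stable sheaves of
equal slope.

For a subcurve $Y$ of a quasistable curve $X$, let $Y'$ be the complementary
subcurve and $k_Y=|Y\cap Y'|$. A line bundle $L$ of degree $d$ on $X$ is
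\emph{balanced} if it has degree $1$ on the exceptional components and
\[
|\deg_YL-t\deg_Y\omega_X|\leq k_Y/2\qquad\text{for all }Y.
\]
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item A balanced line bundle $L$ is very ample and non-special. The Hilbert
points of the embeddings it defines lie in $H_d$ and map to a single point
$[X,L]\in\pdgbar$. A family of such pairs over $S$ induces, functorially, a
morphism $S\to\pdgbar$ (\cite{Cap}, Propositions~6.1 and~8.1; see also
\cite{BFMV}, Theorem~A and the Appendix).
\item If $L$ is balanced, then $\rho_*L$ is semistable. Two balanced pairs give
the same point of $\pdgbar$ if and only if some isomorphism of their stable
models identifies the Jordan--H\"older factors of the two direct images
(\cite{Pan}, \S\S~1.1 and~10).
\end{enumerate}

The theorem rests on the following property of odd functions.

\begin{Lemma}\label{duality}
Let $\pi\colon C\to Z$ be an admissible cover and $\pi_*\OO_C=\OO_Z\oplus F$.
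\begin{enumerate}[(i)]
\item Every subsheaf $G\subseteq F$ satisfies $\chi(G)\leq-m(G)/2$. Equality
holds for $G=F$, and whenever it holds $G$ is a direct summand of $F$. In
particular, $F$ is polystable.
\item The sheaf $F$ determines the cover up to isomorphism over $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The sheaf $F$ is torsion-free of rank one, with $\chi(F)=1-g$ and
$m(F)=2g-2$. Put $G^\vee=\sHom(G,\OO_Z)$. Since $G$ is torsion-free, Serre
duality gives $\chi(G^\vee\otimes\omega_Z)=-\chi(G)$, that is,
$\chi(G^\vee)=-\chi(G)-m(G)$. Multiplication defines a map
$\mu_G\colon G\to G^\vee$. It is an isomorphism at the generic points of $Z$,
where $\pi$ is \'etale and $G$ is $0$ or $F$. So $\mu_G$ is injective, and
\[
0\leq\operatorname{length}(\operatorname{coker}\mu_G)=-2\chi(G)-m(G).
\]
If equality holds, then $\mu_G$ is an isomorphism, and the composition
$F\to F^\vee\to G^\vee\simeq G$ is a retraction onto $G$.

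(ii) By (i), two admissible covers with odd part $F$ give two isomorphisms
$\mu,\mu'\colon F\to F^\vee$. The algebra $\End(F)$ is a finite-dimensional
subalgebra of the ring of rational functions on $Z$, hence a product of copies
of $\C$. So $\mu^{-1}\mu'=\lambda^2$ for a unit $\lambda\in\End(F)$. Then
$\mu'(a)(b)=\mu(\lambda a)(\lambda b)$, and $1\oplus\lambda$ is an isomorphism
between the two algebra structures on $\OO_Z\oplus F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injection}]
Let $(X,\eta,\beta)$ be a Prym curve. By 1.2, Lemma~\ref{duality} applies to
$F=\rho_*\eta$. For a subcurve $Y$, consider the subsheaves
$N=\eta|_Y(-Y\cap Y')$ of $\eta$ and $G=\rho_*N$ of $F$. Then
$m(G)=\deg_Y\omega_X=k_Y-2\chi(\OO_Y)$. As $R^1\rho_*N$ has finite support,
\begin{equation}\label{balance}
\deg_Y\eta-\frac{k_Y}2-\frac{m(G)}2=\chi(N)\leq\chi(G)\leq-\frac{m(G)}2 .
\end{equation}
So $\deg_Y\eta\leq k_Y/2$, and the same bound for $Y'$ gives
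$\deg_Y\eta\geq-k_Y/2$. Hence $\eta\otimes\omega_X^{\otimes t}$ is balanced. By
(d) we get $K_d\subset H_d$, together with a map from the moduli functor of
Prym curves to $\pdgbar$. This map factors through a morphism $f_t$ on the
coarse moduli space, whose image is $\pi_d(K_d)$ by the definition of $K_d$.

The direct image of $\eta\otimes\omega_X^{\otimes t}$ is
$F\otimes\omega_Z^{\otimes t}$. It is polystable by Lemma~\ref{duality}~(i),
since twisting adds $t$ to every slope, so it is the direct sum of its
Jordan--H\"older factors. By (e), the point $f_t(X,\eta,\beta)$ determines the
pair $(Z,F)$ up to isomorphism. This pair determines the cover by
Lemma~\ref{duality}~(ii), and the cover determines $(X,\eta,\beta)$ by
Theorem~\ref{main}. So $f_t$ is injective.
\end{proof}

\begin{Remark}
One can avoid (e) and rely on \cite{Cap} alone. If $\deg_Y\eta=k_Y/2$, then
equality holds in \eqref{balance}, and $G$ is a direct summand of $F$. A line
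bundle is indecomposable at a node, so every point of $Y\cap Y'$ lies on an
exceptional component. This is Caporaso's criterion for an orbit to be closed
in $H_d$ (\cite{Cap}, Lemma~6.1). Since $\pi_d$ separates closed orbits, the
point $f_t(X,\eta,\beta)$ determines $(X,\eta)$, and hence again $(Z,F)$.
\end{Remark}

\bigskip

\end{document}
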